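\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\T}{\mathbb{T}}\newcommand{\F}{\mathbb{F}}
\newcommand{\av}[1]{\langle #1\rangle}\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cv}{covol}\DeclareMathOperator{\wid}{wd}

\title{Short multiples and Mahler measures of polynomials with one long edge factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Let $P\in\Z[x,y]$ be irreducible, with bounded Mahler measure and a two-dimensional Newton polygon. We show that a cyclotomic multiple of $P$ has bounded length, provided that one irreducible factor of one edge polynomial spans a fixed fraction of the polygon. The degree, the number of sides and the other edge factors are unrestricted, and $P$ may be reciprocal. The proof combines the arithmetic Hodge index theorem with an extremal choice of lattice in the function field of $P$. We deduce the conjectures of Lehmer and Boyd for polynomials with such an edge factor, in any number of variables.
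\end{abstract}

\section{Introduction}

The (logarithmic) \emph{Mahler measure} $m(P)$ of a nonzero Laurent polynomial $P$ is the mean of $\log|P|$ over the unit torus. Let $\mathcal L$ be the set of its values on integer polynomials in any number of variables. \emph{Lehmer's Conjecture} \cite{Lehmer} says that $0$ is isolated in $\mathcal L$. It would follow from \emph{Boyd's Conjecture} \cite{Boyd} that $\mathcal L$ is closed.

Lehmer's Conjecture is known for nonreciprocal polynomials \cite{Smyth}. Among reciprocal polynomials, McKee and Smyth \cite{McSm} proved it for those arising from integer symmetric matrices. Taylor \cite{Taylor,Taylor2} and Greaves and Taylor \cite{GT} extended this to Hermitian matrices over imaginary quadratic rings. These proofs classify the matrices, so they say nothing about measures that no such matrix realises. An example which motivates \cite{Taylor}, and is missed by integer symmetric matrices, is the measure of $z^{14}-z^{12}+z^7-z^2+1$.

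This example has a different kind of structure: it is \emph{short}. The same is true, after multiplication by a cyclotomic polynomial, of the known small Salem numbers \cite{Short} and of nearly all the high-degree records in \cite{CGL}. For polynomials with a bounded number of terms both conjectures are theorems \cite{DLS,DS}. Both would therefore follow in general if bounded measure always forced a short cyclotomic multiple.

In this paper we prove that implication for a large class of two-variable polynomials, assuming neither a matrix representation nor nonreciprocity. The class is defined by a condition on one factor of one edge of the Newton polygon. Theorem \ref{main} is the structure theorem. Theorem \ref{many} and Corollary \ref{cor} give the two conjectures for the corresponding class in any number of variables. For comparison, the general lower bounds of Dobrowolski \cite{Dob} and of Amoroso and David \cite{AD} tend to zero as the degree grows.

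We do not settle either conjecture in full. The method needs a Newton polytope of dimension at least two, and we have not been able to remove the condition on the edge.

\section{Short Polynomials}

Polynomials are Laurent polynomials over $\Z$ unless we say otherwise. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients, and its \emph{dimension} is that of its Newton polytope. For a real linear form $\lambda$, we write $\wid_\lambda(P)$ for the length of the image of that polytope under $\lambda$. We call $P$ \emph{cyclotomic} if, up to sign and a monomial, it is a product of factors $\Phi_n(\mathbf z^{\mathbf k})$. This is equivalent to $m(P)=0$ \cite{BoydK}.

We shall use the following known results. A sequence of integer vectors $\mathbf a$ is \emph{generic} if each nonzero integer vector is orthogonal to only finitely many of them.

\begin{theorem}[\cite{DS}, Theorem 2]\label{DS}
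The measures of the integer polynomials with at most $k$ terms form a closed set $\mathcal L_k$, in which $0$ is isolated.
\end{theorem}

\begin{theorem}\label{generic}
Let $\mathbf a$ run through a generic sequence in $\Z^n$, and put $x^{\mathbf a}=(x^{a_1},\dots,x^{a_n})$.
\begin{itemize}
\item[(i)] {\rm(Lawton \cite{Lawton}; see \cite{BGMP})} For $F\neq0$ we have $m(F(x^{\mathbf a},y))\to m(F)$.
\item[(ii)] {\rm(Bombieri and Zannier; see \cite{BMZ})} If $F,G\in\Q[\mathbf x]$ are coprime, then eventually every nonzero common root of $F(x^{\mathbf a})$ and $G(x^{\mathbf a})$ is a root of unity.
\item[(iii)] {\rm(Zannier \cite{Zan})} Let $F\in\overline\Q[\mathbf x,y]$ have positive degree in $y$, and suppose that $F(x_1^e,\dots,x_n^e,y)$ is irreducible for every $e\ge1$. Then eventually $F(x^{\mathbf a},y)$ is irreducible over $\overline\Q(x)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Ritt, Gourin \cite{Gourin}]\label{gourin}
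If $F\in\C[\mathbf z]$ is irreducible with more than two terms, then the number of irreducible factors of $F(z_1^{e_1},\dots,z_n^{e_n})$ is bounded independently of the $e_i\ge1$.
\end{theorem}

\begin{lemma}\label{abc}
Let $H\in\C[x,y]$ be irreducible of dimension two. Suppose that a polynomial $F$ with $k$ terms vanishes on $H=0$, and that no proper subsum does. Then $\wid_\lambda(F)\le k^2\wid_\lambda(H)$ for every $\lambda$.
\end{lemma}
\begin{proof}
Let $H$ have polygon $\Pi$, and let its curve have genus $g$ and $s$ places outside the torus. The theorems of Baker and Pick give $2g-2+s\le2\,\mathrm{area}(\Pi)$. By Brownawell and Masser \cite{BM}, the ratio of two terms of $F$ has degree at most $\binom k2(2g-2+s)$ on the curve. A monomial with exponent $\mathbf k$ has degree $\wid_{\det(\mathbf k,\cdot)}(H)$. This is at least $t\cdot\mathrm{area}(\Pi)$ when $\mathbf k/t$ is the longest chord of $\Pi$ in its direction. Hence $t\le k^2$.
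\end{proof}

\section{Polynomials with a Long Edge Factor}

The terms of $P$ along an edge of its Newton polytope sum to a monomial times $f(\mathbf z^{\mathbf k})$, where $\mathbf k$ is primitive and $f$ is a one-variable polynomial with $f(0)\ne0$.

\begin{definition}
An \emph{edge factor} of $P$ is a nonconstant irreducible factor $\varphi$ of such an $f$ over $\Q$. Its \emph{relative length} is the maximum of $|\lambda(\mathbf k)|\deg\varphi/\wid_\lambda(P)$ over all $\lambda$ with $\wid_\lambda(P)>0$. For $B>0$ and $0<\eta\le1$, let $\mathcal C(B,\eta)$ consist of the irreducible $P$ of dimension at least two that have $m(P)\le B$ and an edge factor of relative length at least $\eta$.
\end{definition}

For example, if $P\in\Z[x,y]$ is such that $P(0,y)$ is irreducible of degree $\deg_yP\ge2$, then we may take $\eta=1$, whatever the rest of $P$ may be. If the Newton polygon has $k$ lattice points on its boundary, we may take $\eta=2/k$, whatever its area.

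\begin{theorem}\label{main}
There is a number $L=L(B,\eta)$ such that for every two-variable $P\in\mathcal C(B,\eta)$ there is a cyclotomic $\Phi$ for which $\Phi P$ has length at most $L$.
\end{theorem}

In particular, the Newton polygon of $P$ has at most $L$ sides.

\begin{theorem}\label{many}
There is a number $k=k(B,\eta)$ such that $m(P)\in\mathcal L_k$ for every $P\in\mathcal C(B,\eta)$, in any number of variables.
\end{theorem}

With Theorem \ref{DS}, this gives the following.

\begin{corollary}\label{cor}
Fix $\eta$. The measures of the polynomials in $\bigcup_B\mathcal C(B,\eta)$ are bounded away from $0$, and each of their limit points belongs to $\mathcal L$.
\end{corollary}

We first choose convenient coordinates. After a unimodular substitution, the given edge is parallel to the axis of the last variable $y$.

\begin{lemma}\label{normal}
For $P(x_1,\dots,x_n,y)\in\mathcal C(B,\eta)$ there are a prime $q$ and integers $a_i$ such that $P'=P(x_1y^{a_1},\dots,x_ny^{a_n},y^q)$ is irreducible and has an edge factor in $y$ whose degree is at least $\eta/2$ times the width of $P'$ in $y$. Also $m(P')=m(P)$.
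\end{lemma}
\begin{proof}
Choose $\lambda$, with last coefficient $1$, such that $\deg\varphi\ge\eta\wid_\lambda(P)$. Round the other coefficients of $q\lambda$ to obtain the $a_i$. The width of $P'$ in $y$ is then $q\wid_\lambda(P)+O(1)$.

For large $q$ the nonconstant function $y$ is not a $q$th power in the function field of $P$, so $P'$ is irreducible. Let $\alpha$ be a root of $\varphi$. Either $y^q-\alpha$ is irreducible over $\Q(\alpha)$, or it has a root generating $\Q(\alpha,e^{2\pi i/q})$. So for large $q$ the polynomial $\varphi(y^q)$ has an irreducible factor of degree at least $(q-1)\deg\varphi$.
\end{proof}

Throughout Sections \ref{toeplitz}--\ref{shortsec} we rename $\eta/2$ as $\eta$ and assume that $P$ is \emph{normalised}. This means that $P\in\Z[x,y]$ is an ordinary irreducible polynomial of degrees $D\ge1$ in $x$ and $A\ge1$ in $y$, that $m=m(P)\le B$, and that $P(0,y)$ has an irreducible factor $\varphi\ne y$ of degree at least $\eta A$. Its Newton polygon then has area at least $\eta AD/2$.

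\section{Mean Toeplitz Determinants}\label{toeplitz}

For $N\ge A$, consider the coefficient vectors in $\C^N$ of the polynomials $y^iP(x,y)$, $0\le i<N-A$. Let $\kappa_N$ be the mean over $|x|=1$ of half the logarithm of their Gram determinant. The aim of this section is the following bound, in which it is essential that no factor $\log A$ appears.

\begin{proposition}\label{kappa}
If $A\le N\le RA$, then $\kappa_N\le C(\eta,R)(1+m)A$.
\end{proposition}

Below, $c,C,C_0,C_1$ are positive constants depending only on $\eta$.

\subsection{The density of zeros}

Put $x=e^{w_1/D}$, $y=e^{w_2/A}$ and $w=r+i\theta$, with $r\in\R^2$ and $\theta\in\T=\R^2/(2\pi D\Z\times2\pi A\Z)$. Integrals in $\theta$ are normalised, and $\av\cdot$ is the mean over $\T$. Let
\[U=\log|P|-\tfrac12(r_1+r_2),\qquad u(\theta)=U(0,\theta).\]
Write $\Delta=\Delta_1+\Delta_2$ for the Laplacian in $(w_1,w_2)$. Let $\Lambda_j$ multiply $e^{i\xi\cdot\theta}$ by $|\xi_j|$. Thus $e^{-t\Lambda_j}$ is convolution in $\theta_j$ with the Poisson kernel $p_t(s)=t/(\pi(t^2+s^2))$. Put $\mathcal P_t=e^{-t(\Lambda_1+\Lambda_2)}$.

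For fixed $w_1$, let $X(w_1,t)=t/2+e^{-t\Lambda_2}(U|_{r_2=0})$, a function of $\theta_2$. Factorising $P$ in $y$ gives
\begin{equation}\label{jensen}
\partial_tX(w_1,t)\ge\pi\sum p_{t+|r'|}(\theta_2-\theta'),
\end{equation}
where the sum is over all zeros $w_2=r'+i\theta'\in\C$. Hence $\sigma_2=\frac12-\Lambda_2u$ is a positive measure, and likewise so is $\sigma_1=\frac12-\Lambda_1u$. Put $d_t=\mathcal P_t(\sigma_1+\sigma_2)$, so that $\av{d_t}=1$.

\begin{lemma}\label{slab}
For $0<\rho\le t$ and $f\ge0$ on $\T$, we have $\int_{|r|\le\rho}(\mathcal P_tf)\,\Delta U\le C\rho\av{fd_t}$.
\end{lemma}
\begin{proof}
The function $Y(t_1,t_2)=\frac12(t_1+t_2)+e^{-t_1\Lambda_1-t_2\Lambda_2}u$ is nondecreasing in each $t_j$, and $\partial_tY(t,t)=d_t$.

Average $X(w_1,2t)-X(w_1,t)$ over the disc $|w_1-i\theta_1|\le2\rho$. The function $X(w_1,t)$ is subharmonic, with value $Y(0,t)$ at the centre. On the disc,
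\[X(w_1,2t)\le Y(|r_1|,2t)\le Y(4\rho+r_1,2t),\]
and the last function is harmonic in $w_1$. So the average is at most $Y(4\rho,2t)-Y(0,t)$.

Now bound the average below by \eqref{jensen}, and convolve with $p_t$ in $\theta_1$. This gives
\[\frac{ct}\rho\,\mathcal P_t\Big(\int_{|r|\le\rho}\Delta_2U\,dr\Big)\le Y(5t,5t)-Y(t,t)\le Ct\,d_t .\]
The same argument applies to $\Delta_1U$.
\end{proof}

\subsection{The Hodge index inequality}

Let $h$ be the support function of the Newton polygon, rescaled and translated into $[-\frac12,\frac12]^2$. The function $r\mapsto\av{U(r,\cdot)}$ is convex. It lies between $h(r)$ and $h(r)+m$, since the vertex coefficients of $P$ are nonzero integers.

For a unit vector $e$, define a positive measure on the slice $r=se$ by
\[\mu_e=\big(\partial_s^2+(e\cdot\nabla_\theta)^2\big)U(se,\theta).\]
Its mass is $b(e)=h(e)+h(-e)$, and the area bound gives $\eta/3\le b(e)\le2$. Integration by parts shows that
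\begin{equation}\label{moments}
\int|s|\,d\mu_e\le2m,\qquad
\int e^{-|\xi\cdot r|+i\xi\cdot\theta}\,d\mu_e=-2|\xi\cdot e|\av{ue^{i\xi\cdot\theta}}\quad(\xi\cdot e\ne0).
\end{equation}
Call $e$ \emph{rational} if it is orthogonal to $\xi_l=(l_1/D,l_2/A)$ for some nonzero $l\in\Z^2$.

\begin{lemma}\label{hodge}
Let $e,e'$ be rational, and let $\psi$ be a real Lipschitz function of compact support on $\R^2\times\T$. Suppose that $|\nabla\psi|\le g$ almost everywhere, where $g$ is bounded, upper semicontinuous and compactly supported. Then
\[\Big(\int\psi\,\frac{d\mu_e}{b(e)}-\int\psi\,\frac{d\mu_{e'}}{b(e')}\Big)^2\le Cm\int g^2\,\Delta U .\]
\end{lemma}
\begin{proof}
By mollifying we may take $\psi$ smooth. Let $\mathcal X$ be the smooth projective curve defined by $P$. Let $\overline L_l$ be the pullback under $x^{l_1}y^{l_2}$ of $\mathcal O(1)$ with its canonical metrics. If $l$ corresponds to $e$, then $\overline L_l$ has degree $n_l=AD|\xi_l|b(e)$ and curvature $n_l\mu_e/b(e)$. The formula for the canonical height of a hypersurface in a toric variety \cite{Maillot} gives $\overline L_l\cdot\overline L_{l'}=|\det(l,l')|\,m$. So $\overline M=\overline L_l/n_l-\overline L_{l'}/n_{l'}$ has degree zero and $-\overline M^2\le Cm/(AD)$.

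As $P$ is irreducible, the arithmetic Hodge index theorem of Faltings and Hriljac applies, in the adelic form of \cite{YZ}: an integrable metrised line bundle of degree zero on $\mathcal X$ has nonpositive self-intersection. Apply it to $\overline M$ with its archimedean metric multiplied by $e^{-s\psi}$, for all real $s$. The discriminant of the resulting quadratic in $s$ gives
\[\Big(\int\psi\,c_1(\overline M)\Big)^2\le\frac{Cm}{AD}\int_{\mathcal X(\C)}d\psi\wedge d^c\psi .\]
By the Poincar\'e--Lelong formula, the last integral is at most $CAD\int|\nabla\psi|^2\Delta U$.
\end{proof}

\subsection{An energy bound}

Put $\vartheta=\eta/100$. Choose finitely many smooth even real functions $\beta_\alpha$ such that $\sum_{t,\alpha}\beta_\alpha(t\xi)=1$ for $\xi\neq0$, where sums over $t$ run through $2^\Z$. We arrange that each $\beta_\alpha$ is supported where $\frac12\le|\xi|\le2$ and within angle $\vartheta$ of a line, its \emph{axis}.

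Let $v_{t,\alpha}$ be the result of applying the Fourier multiplier $t^{-1}\beta_\alpha(t\xi)$ to $u$. One coordinate $\xi_j$ stays away from zero on the support of $\beta_\alpha$. So $v_{t,\alpha}$ is the convolution of $\sigma_j$ with a Schwartz kernel at scale $t$, and
\begin{equation}\label{vd}|v_{t,\alpha}|\le Cd_t .\end{equation}

Let $\Theta(s)=\min(s^2,|s|)$. Then $\Theta(s+s')\le4\Theta(s)+4\Theta(s')$, and $\Theta(s)\le|s|^p$ for $1\le p\le2$. Split each $v=v_{t,\alpha}$ as $v'+v''$, where $v'=v\one_{|v|\le1}$, and put
\[I=\sum_{t,\alpha}t\av{\Theta(v_{t,\alpha})}=\sum_{t,\alpha}t\big(\|v'_{t,\alpha}\|_2^2+\|v''_{t,\alpha}\|_1\big).\]
The terms with $t<1$ contribute at most $C$ by \eqref{vd}, and only finitely many of the others are nonzero. So $I$ is finite.

\begin{lemma}\label{tail}
For a suitable $C_1\ge1$, we have $\sum_tt\av{d_t^{5/4}\one_{d_t>C_1}}\le CI$.
\end{lemma}
\begin{proof}
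Let $\tilde d_t$ be $d_t$ convolved in each variable with the Fej\'er kernel having spectrum in $[-1/t,1/t]$. Then $cd_t\le\tilde d_t\le Cd_t$. Moreover
\[\tilde d_t-1=\sum_{t'\ge t/4}\sum_\alpha K_{t,t',\alpha}*v_{t',\alpha},\qquad\|K_{t,t',\alpha}\|_1\le C .\]
Estimate the parts $v'$ in $L^2$ and the parts $v''$ in $L^1$, and sum the geometric series in $t/t'$. This gives $\sum_tt\av{\Theta(\tilde d_t-1)}\le CI$, and hence
\begin{equation}\label{tail1}\sum_tt\av{d_t\one_{d_t>C_0}}\le CI .\end{equation}

Now let $T=2^jt$ with $j\ge0$, so that $d_t\le4^jd_T$. If $d_t(\theta)>C_14^j$ and $C_1$ is large, then Harnack's inequality gives $d_T>C_0$ within distance $T$ of $\theta$. Therefore
\[\av{d_t\one_{d_t>C_14^j}}\le C\av{d_t\,\mathcal P_T\one_{d_T>C_0}}=C\av{d_{t+T}\one_{d_T>C_0}}\le C\av{d_T\one_{d_T>C_0}}.\]
Multiply by $4^{j/4}t=2^{-j/2}T$, sum over $j$ and $t$, and use \eqref{tail1}.
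\end{proof}

\begin{lemma}\label{energy}
$I\le C(1+m)$.
\end{lemma}
\begin{proof}
Fix $\alpha$ and drop it from the notation. Choose a rational $e'$ within angle $\vartheta$ of the axis. Choose a rational $e$ whose angle with the axis lies between $\frac\pi2-3\vartheta$ and $\frac\pi2-2\vartheta$. Near the support of $\beta$, the function
\[M(\xi)=|\xi\cdot e'|/b(e')-|\xi\cdot e|/b(e)\]
is smooth and at least $|\xi|/4$.

Let $\gamma(r)\in[0,1]$ be a smooth function of the angle between $r$ and the axis, equal to $1$ up to $\frac\pi2-2\vartheta$ and to $0$ beyond $\frac\pi2-\frac32\vartheta$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\tau_t$ be $v_t$ truncated to $[-1,1]$. Define $\psi_t(r,\cdot)$ by applying to $\tau_t$ the multiplier
\[\frac{\beta(t\xi)}{2M(\xi)}\exp\big(-\gamma(r)|\xi\cdot r|\big),\]
and put $\psi=\sum_{t\ge1}\chi(|r|/t)\psi_t$.

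This multiplier is $t$ times a function of $(t\xi,r/t)$ that is uniformly smooth in its first argument and Lipschitz in its second. Hence $|\psi_t|\le Ct$, and
\[|\nabla\psi|\le g:=C\sum_{t\ge1}\one_{|r|\le t}\,(\mathcal P_t\tau_t^2)^{1/2}.\]
Apply Cauchy--Schwarz, then Lemma \ref{slab} with $\rho=t,t/2,t/4,\dots$, and then Lemma \ref{tail}. Since $\tau_t^2\le\min(1,\Theta(v_t))$, we obtain
\[\int g^2\Delta U\le C\sum_t\int_{|r|\le t}\Big(\frac t{|r|}\Big)^{1/2}(\mathcal P_t\tau_t^2)\,\Delta U\le C\sum_tt\av{\tau_t^2d_t}\le CI .\]

By \eqref{moments}, the integral of $\psi_t$ against $\mu_e/b(e)-\mu_{e'}/b(e')$ is exactly $t\av{\tau_tv_t}=t\av{\Theta(v_t)}$. The cutoffs change the sum of these integrals by at most
\[C\sum_tt\,(\mu_e+\mu_{e'})\{|r|>t/2\}\le Cm .\]
Lemma \ref{hodge} now gives $\sum_{t\ge1}t\av{\Theta(v_t)}\le Cm+C\sqrt{mI}$. Summing over $\alpha$ gives $I\le C+Cm+C\sqrt{mI}$, and the result follows.
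\end{proof}

\subsection{Proof of Proposition \ref{kappa}}

Fix $x$ on the unit circle, and put $f=P(x,\cdot)$ and $n=N-A$. The Gram determinant is the Toeplitz determinant $T_n(|f|^2)$. By Heine's formula, $\log T_n(e^W)$ is convex in $W$. Its derivative at $W=\log|f|^2$ is integration against $\varrho=\sum_{i<n}|f_i|^2$, where the $f_i$ are an orthonormal basis of the span of $f,\dots,y^{n-1}f$. These have degree less than $N$, so $0\le\varrho\le N$. The mean of $\varrho$ is $n$.

For a real trigonometric polynomial $W$ of mean zero, $\log T_n(e^W)$ increases with $n$ to Szeg\H o's limit $\sum_{j\ge1}j|\widehat W(j)|^2$. Take $\widehat W(j)=\widehat\varrho(j)/|j|$ for $j\ne0$. Convexity gives
\[\tfrac12\log T_n(|f|^2)\le n\,m(f)+\int(\varrho-n)\log|f|-\tfrac12\sum_{j\ge1}|\widehat\varrho(j)|^2/j .\]
Put $k_s=e^{-s\Lambda_2}(\varrho-n)/A$ and $g_s=\Lambda_2e^{-s\Lambda_2}u$, so that $|k_s|\le R$. The last two terms together equal $A$ times the mean over $\theta_2$ of $\int_0^\infty(2g_sk_s-\frac12k_s^2)\,ds$. Averaging over $x$ gives
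\[\kappa_N\le Nm+2RA\int_0^\infty\av{\Theta(g_s)}\,ds .\]

We have $g_s=\sum_{t,\alpha}K_{s,t,\alpha}*v_{t,\alpha}$, with kernels of $L^1$ norm at most $C\min(1,t/s)$. For $1<p<\infty$, the weight $(s/t)^{1/p}\min(1,t/s)$ decays geometrically in both directions along dyadic scales. Young's inequality, with $p=2$ for the $v'$ and $p=5/4$ for the $v''$, therefore gives
\[\int_0^\infty\av{\Theta(g_s)}\,ds\le C\sum_{t,\alpha}t\big(\|v'_{t,\alpha}\|_2^2+\|v''_{t,\alpha}\|_{5/4}^{5/4}\big).\]
By \eqref{vd} and Lemma \ref{tail} this is at most $CI$. Lemma \ref{energy} completes the proof. \qed

\section{Lattices in the Function Field}\label{lattices}

Let $\F=\Q(x)[y]/(P)$, and let $\mathcal O$ be the localisation of $\Q[x]$ at $x=0$. A \emph{lattice} is a free $\mathcal O$-submodule of $\F$ of rank $A$.

Choose an integer $a$ with $P(0,a)\ne0$, and put $\omega=1/(y-a)$, which is integral over $\mathcal O$. We call a lattice, or a subspace of a quotient of such lattices, \emph{stable} if $\omega$ maps it into itself. Fix a valuation $\nu$ of $\F$, trivial on $\Q$, with $\nu(x)=1$ and $\nu(\varphi(y))>0$. Then $\nu(y)=\nu(\omega)=0$, and the residue of $\omega$ has degree $\deg\varphi\ge\eta A$ over $\Q$.

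\subsection{Covolumes}

For $N\ge A$, let $\mathcal R_N$ be the group of polynomials in $\Z[x^{\pm1},y]$ of degree less than $N$ in $y$, with the Euclidean norm on coefficients. Let $\mathcal R_N(V)$ be the subgroup that maps into a lattice $V$.

For lattices $V'\subset V$, the map $\mathcal R_N(V)\otimes\Q\to V/V'$ is onto. We give $V/V'$ the image of $\mathcal R_N(V)$ as its group of integral points, and we give $(V/V')\otimes\R$ the quotient seminorm.

\begin{lemma}\label{covol}
This seminorm is a norm, and the integral points are discrete. Covolumes are multiplicative along chains of lattices, and $\log\cv_N(V/xV)\ge-\kappa_N$.
\end{lemma}
\begin{proof}
For $F_1,\dots,F_A\in\mathcal R_N\otimes\R$, let $\delta(x)$ be the determinant of the coefficients in $y$ of $F_1,\dots,F_A,P,yP,\dots,y^{N-A-1}P$. This determinant induces a nonzero alternating form on $\F^A$, whose values on $V^A$ make up $x^k\mathcal O$ for some $k$. The coefficient of $x^k$ is then a volume form on $V/xV$ that takes integer values on integral points.

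For $F_i\in\mathcal R_N(V)\otimes\R$, the inequalities of Jensen and Hadamard bound this coefficient by $e^{m(\delta)}\le e^{\kappa_N}\prod\|F_i\|$. This proves the claims for $V/xV$. In a chain $V''\subset V'\subset V$, the structures on $V'/V''$ and $V/V'$ are those induced from $V/V''$, and the general case follows.
\end{proof}

Subspaces of $V/V'$ carry the induced structure. Multiplication by $x$ preserves all these structures.

\subsection{An extremal lattice}

Lemma \ref{covol} controls only the whole of $V/xV$. We now choose $V$ so as to control its subspaces. The choice is modelled on Langton's semistable reduction \cite{Langton}.

Fix an integer $R\ge2$ and $0<\varepsilon\le1$, and put $N=RA$. By Proposition \ref{kappa} there is a constant $G=G(B,\eta,R,\varepsilon)>0$ such that
\[\kappa_{N+A}+A+1\le\varepsilon GA .\]

\begin{lemma}\label{extremal}
For each $T\ge0$ there is a stable lattice $V$, with $\nu\ge0$ on $V$, that has the following property. Let $Z=V'/V$ be a subspace of $x^{-1}V/V$, of dimension $r$, spanned by elements of $\mathcal R_N\cap x^{-T}\Z[x,y]$. Then:
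\begin{itemize}
\item[(i)] if $Z$ is stable and $\nu\ge0$ on $V'$, then $\log\cv_NZ\ge Gr$;
\item[(ii)] if $Z$ is stable and $\nu$ takes a negative value on $V'$, then $r\ge\eta A$ and $\log\cv_NZ\ge Gr-(1+\varepsilon)GA$;
\item[(iii)] in every case, $\log\cv_NZ\ge-2Gr/\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
We first work with $N_1=N+A$ in place of $N$. Let $V_0=x^{-T}(y-a)^{N_1-1}\mathcal O[\omega]$. This is the stable lattice generated by the $x^{-T}y^n$ with $0\le n<N_1$. For lattices $V\subset V_0$, put
\[\Psi(V)=\log\cv_{N_1}(V_0/V)-(G+1)\dim(V_0/V).\]
We have $\Psi\le0$, since $V_0/V$ is spanned by monomials. Among the stable $V\subset V_0$ on which $\nu\ge0$, choose $V_1$ with $\Psi(V_1)$ within $1$ of the supremum.

Let $W=(x^{-1}V_1\cap V_0)/V_1$, and let $Z=V'/V_1$ be a stable subspace of $W$ of dimension $r\geq1$. Then
\[\log\cv_{N_1}Z=(G+1)r+\Psi(V_1)-\Psi(V').\]
If $\nu\ge0$ on $V'$, then $\Psi(V')\le\Psi(V_1)+1$, which gives (i). Otherwise $xV'$ is still among the competing lattices, and Lemma \ref{covol} gives
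\[\Psi(V')\le\Psi(xV')+\kappa_{N_1}+(G+1)A\le\Psi(V_1)+(1+\varepsilon)GA .\]
In this case $V'/(V'\cap\{\nu\ge0\})$ is a nonzero quotient of $Z$. It is killed by a power of the minimal polynomial of the residue of $\omega$, so $r\ge\eta A$. This gives (ii), and hence (iii), for stable $Z$ at level $N_1$.

For $N\le n\le N_1$, multiply $V_0$ and $V_1$ by $(y-a)^{n-N_1}$. Let $W_n$ be the resulting copy of $W$, with the structure coming from $\mathcal R_n$. We take $V=(y-a)^{-A}V_1$, so that the subspaces in the statement lie in $W_N$.

Multiplication by $1$ and by $y$ give maps $W_n\to W_{n+1}$ that preserve integrality and do not increase norms. On the underlying $\Q[\omega]$-module $W$, these maps are $\omega$ and $1+a\omega$.

Let $Z\subset W_N$ be stable. Then $Z\cap\ker\omega^A$ embeds in $W_{N_1}$ by $(1+a\omega)^A$, and the quotient embeds by $\omega^A$. Both images are stable, and $\cv_NZ$ is at least the product of their covolumes. Since $\nu(\omega)=0$, the first image falls under (i), and the second falls under the same case as $Z$. This proves (i) and (ii).

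For (iii), call $-(\log\cv Z)/\dim Z$ the slope of $Z$. Let $Z_n\subset W_n$ be the step of the Harder--Narasimhan filtration \cite{Grayson} that collects the slopes exceeding $2G/\eta$. This filtration is functorial for integral maps that do not increase norms. Hence
\[Z_{n+1}\supset\omega Z_n+(1+a\omega)Z_n\supset Z_n .\]
Suppose that $Z_N\ne0$. As $\dim W\le A$, we have $Z_n=Z_{n+1}$ for some $n<N_1$, and this $Z_n$ is stable. One of $\omega^{N_1-n}$ and $(1+a\omega)^{N_1-n}$ maps it onto a nonzero stable subspace of $W_{N_1}$. That subspace has slope exceeding $2G/\eta$, which we have excluded. So $Z_N=0$, and (iii) follows.
\end{proof}

\section{Multiples with Few Powers of $x$}

\begin{proposition}\label{rows}
For each $\varepsilon>0$ there is a constant $C=C(B,\eta,\varepsilon)$ such that $P$ divides a nonzero polynomial $\sum_{s\in S}x^sf_s(y)$, where $S\subset[0,CD]$, $|S|\le C$, and each $f_s\in\Z[y]$ has degree at most $(1+\varepsilon)A$.
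\end{proposition}

We use Bost's slope method \cite{Bost}. Keep $R$, $N$, $\varepsilon$ and $G$ as in Section \ref{lattices}, and put $\delta=\eta\exp(-2G-4G/\eta)$. For a finite set $S$ of nonnegative integers, put $J(S)=(\max S+RD)/\eta$.

\subsection{The choice of exponents}

The next lemma is an arithmetic regularity argument in the manner of Green \cite{Green}.

\begin{lemma}\label{folner}
Let $q_i\ge0$ $(i\in\Z)$ have sum at most $A$. Let $\Omega\subset[0,C_0D]$ be a set of at most $C_0$ integers containing $0$. Then there is a nonempty $S\subset[0,CD]$ with $|S|\le C$ and $|S+\Omega|\le(1+\varepsilon)|S|$, such that
\[Q_j:=\sum_{s\in S}q_{j-s}>\delta A\]
for at most $(1+2\varepsilon)|S|$ of the integers $j\in[0,J(S)]$. Here $C$ depends only on $C_0,\eta,R,\varepsilon,\delta$.
\end{lemma}
\begin{proof}
Put $\Omega_0=\Omega$. The $l$-fold sumset of a set $\Omega_k$ has at most $(l+1)^{|\Omega_k|}$ elements. So for some $l$ bounded in terms of $|\Omega_k|$ and $\varepsilon$, its translate $S_k$ with least element $0$ satisfies $|S_k+\Omega_k|\le(1+\varepsilon)|S_k|$. Obtain $\Omega_{k+1}$ from $\Omega_k$ by adjoining every $i$ with $|i|\le J(S_k)$ and $q_i>\delta A/(2|S_k|)$. At each stage these sets have bounded size, and their elements are bounded in absolute value by a bounded multiple of $D$.

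For some $k\le2/(\varepsilon\delta)$, the $q_i$ with $i\in\Omega_{k+1}\setminus\Omega_k$ have sum at most $\varepsilon\delta A/2$. Take $S=S_k$. If $j\in[0,J(S)]$ lies outside $S+\Omega_k$ and $Q_j>\delta A$, then these $q_i$ contribute more than $\delta A/2$ to $Q_j$. This can happen for at most $\varepsilon|S|$ values of $j$.
\end{proof}

\subsection{A rank inequality}

Given $\Omega$, choose an integer $T>(C+R)D/\eta+1$, with $C$ as in Lemma \ref{folner}. Take $V$ from Lemma \ref{extremal}. In the Hilbert space with orthonormal basis $x^iy^n$ ($i\in\Z$, $0\le n<N$), let $H_j$ be the closed span of $\mathcal R_N(x^jV)$. Let $\pi_j$ be the orthogonal projection onto $H_j\ominus H_{j+1}$, and put $q_j=\sum_{n<N}\|\pi_jy^n\|^2$. Translation in $x$ shows that $\sum_jq_j=\operatorname{tr}\pi_0=A$.

Take $S$ from Lemma \ref{folner}. Let $E$ be the group generated by the $x^sy^n$ with $s\in S$ and $0\le n<N$. Let $E_\infty$ be the kernel of $E\to\F$, and let $k$ be the dimension of its span over $\Q(y)$.

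\begin{lemma}\label{rank}
$\operatorname{rank}(E/E_\infty)\le(1+\varepsilon)(1+2\varepsilon)A|S|+3A(|S|-k)/\eta$.
\end{lemma}
\begin{proof}
Put $E_j=E\cap\mathcal R_N(x^jV)$, so that $E_j=E$ for very negative $j$. An element of $E\setminus E_\infty$ defines a function of degree at most $A\max S+ND$ on the curve. Its valuation is therefore at most $J(S)$, and so $E_j=E_\infty$ for $j>J(S)$. As $\cv E=1$ and $\cv E_\infty\ge1$, we have
\begin{equation}\label{slope}\sum_j\ell_j\le0,\qquad\text{where }\ell_j=\log\cv(E_j/E_{j+1}).\end{equation}

Multiplication by $x^{-j-1}$ embeds $E_j/E_{j+1}$ in $x^{-1}V/V$. Let its image span $Z_j$, of dimension $r_j\le A$. Lemma \ref{extremal} applies to every nonzero $Z_j$. The embedding is induced by $\pi_j$, so it has operator norm at most $1$ and squared Hilbert--Schmidt norm at most $Q_j$. Hence, when $r_j>0$,
\[\ell_j\ge\log\cv_NZ_j+\tfrac12r_j\log^+(r_j/Q_j).\]
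There are three cases.
\begin{itemize}
\item Suppose that $Z_j$ is stable, and that $j<0$ or $Q_j\le\delta A$. Then $\ell_j\ge Gr_j$. Indeed, part (i) of Lemma \ref{extremal} applies whenever $j<0$. If it does not apply, then $r_j\ge\eta A$, and we use part (iii) and the definition of $\delta$.
\item For the remaining stable $Z_j$, we have $\ell_j\ge Gr_j-(1+\varepsilon)GA$. At most $(1+2\varepsilon)|S|$ of these are nonzero.
\item If $Z_j$ is not stable, then part (iii) gives $\ell_j\ge Gr_j-3GA/\eta$.
\end{itemize}

By \eqref{slope}, it remains to show that at most $|S|-k$ of the $Z_j$ are not stable. After division by $(y-a)^{N-1}$, the space $E_j\otimes\Q$ consists of the vectors of degree less than $N$ in a submodule of $\Q[\omega]^S$. Let $E_j^-$ be the subspace of vectors of degree less than $N-1$, and let $n_j$ be its codimension.

Now $n_j$ is the dimension of a space of leading coefficients, so it is nonincreasing in $j$. It falls from $|S|$ to $k$, as we see from a degree-reduced basis of the module of relations. If $n_j=n_{j+1}$, then $Z_j$ is the image of $E_j^-$. Since $\omega E_j^-\subset E_j\otimes\Q$, such a $Z_j$ is stable.
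\end{proof}

\subsection{Proof of Proposition \ref{rows}}

Fix $R=\lceil7+3/\eta\rceil$. First apply Lemma \ref{rank} with $\varepsilon=1$ and $\Omega=\{0\}$. As $E$ has rank $RA|S|$, we find $E_\infty\ne0$. So $P$ has a nonzero multiple $F_0\in\mathcal R_N$ whose exponents of $x$ form a set $\Omega$ as in Lemma \ref{folner}, with $C_0=C_0(B,\eta)$.

Apply Lemma \ref{rank} again, with this $\Omega$ and a small $\varepsilon$. At least $(1-C_0\varepsilon)|S|$ of the polynomials $x^sF_0$ with $s\in S$ lie in $E$. So $k\ge(1-C_0\varepsilon)|S|$.

A degree-reduced basis of the module of relations in $\Q[\omega]^S$ has exactly $k$ members of degree less than $N$. If their degrees are $b_1,\dots,b_k$, then $E_\infty$ has rank $\sum(N-b_i)$. Hence
\[\sum b_i\le\operatorname{rank}(E/E_\infty)\le(1+O(\varepsilon))Ak,\]
with an implied constant depending only on $B$ and $\eta$. So some $b_i$ is at most $(1+O(\varepsilon))A$. Clearing denominators in that relation and rescaling $\varepsilon$ completes the proof. \qed

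\section{Existence of Short Multiples}\label{shortsec}

Fix a nonprincipal ultrafilter on the positive integers. From now on, limits in $n$ and the phrase `for most $n$' refer to it.

The next lemma uses outer functions in the way familiar from Salem's work on Pisot numbers \cite{Salem} and from \cite{Smyth}. For $f_i\in\Z[y]$ with no common factor, let $h(f_1:\dots:f_k)$ be the mean of $\log\max|f_i|$ over the unit circle.

\begin{lemma}\label{ratio}
If $f_1f_2\ne0$ and $h(f_1:f_2)\le H$, then $f_1/f_2=g_1/g_2$, where the lengths of $g_1$ and $g_2$ are bounded in terms of $H$.
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of pairs for which the least possible length tends to infinity. For each pair, let $O$ be the outer function with $O(0)>0$ and boundary modulus $\max(|f_1|,|f_2|)$. Then $O(0)\le e^H$, and the Taylor coefficients of each $f_i/O$ are real, with square sum at most $1$.

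Let $\Gamma$ be the ultrapower of $\Z$. For $\gamma=(\gamma_n)\in\Gamma$, let $a_i(\gamma)$ be the limit of the coefficient of $y^{\gamma_n}$ in the $n$th function $f_i/O$. Then $\sum_\gamma a_i(\gamma)^2\le1$, so both $a_i$ are supported in a countable subgroup. Let $S$ run through a F\o lner sequence of that subgroup.

Choose $g_1,g_2:S\to\Z\cap[-K,K]$ uniformly at random. Put $\delta=e^{-H}/2$, and let $Y_\gamma$ be the integer nearest to $(g_2*a_1-g_1*a_2)(\gamma)/\delta$. The numbers
\[\rho_\gamma^2=\sum_{s\in S}(a_1^2+a_2^2)(\gamma-s)\]
satisfy $\rho_\gamma^2\le2$ and $\sum_{\gamma\notin S}\rho_\gamma^2=o(|S|)$. By Hoeffding's inequality, the entropy of $Y_\gamma$ is at most $\log(K/\delta)+O(1)$, and is also $O(K^2\rho_\gamma^2/\delta^2)$. For fixed $K$, the joint entropy of all the $Y_\gamma$ is therefore at most $|S|(\log(K/\delta)+O(1))+o(|S|)$.

For large $K$ and then large $S$, this is less than $2|S|\log(2K+1)$. So two choices give the same $Y_\gamma$ for all $\gamma$. Their difference is a nonzero pair $(g_1,g_2)$ with $|g_2*a_1-g_1*a_2|\le\delta$ on $\Gamma$.

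This pair defines a sequence of pairs of polynomials of bounded length. For most $n$ the pair is nonzero, and every coefficient of $(g_2f_1-g_1f_2)/O$ is less than $2\delta$ in modulus. If the numerator were nonzero, the lowest coefficient would have modulus at least $1/O(0)\ge2\delta$. So $g_2f_1=g_1f_2$ for most $n$, a contradiction.
\end{proof}

\begin{proposition}\label{short}
For each $\varepsilon>0$ there is an $L_\varepsilon=L_\varepsilon(B,\eta)$ such that the polynomial of Proposition \ref{rows} is a $\Q(y)$-linear combination of multiples of $P$ of length at most $L_\varepsilon$.
\end{proposition}
\begin{proof}
Every $\Q(y)$-linear relation among the $x^s\in\F$, $s\in S$, is a combination of relations of minimal support. By Lemma \ref{ratio}, it suffices to bound $h$ on the coefficient vector of a minimal relation.

The field $\Q(y)$ has a product formula. Its absolute values are the evaluations on the unit circle (with Haar measure), the $p$-adic Gauss norms, and $f\mapsto\exp(-m(\pi)\operatorname{ord}_\pi f)$ for nonconstant irreducible $\pi\in\Z[y]$. The associated projective height is $h$, and it extends as usual to the algebraic closure \cite{Moriwaki}. By Jensen's formula and Gauss's Lemma, each conjugate of $x$ over $\Q(y)$ has height $m/D$.

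A minimal relation with $k$ terms is proportional to the vector of maximal minors of a $(k-1)\times k$ matrix $(x_i^s)$, where the $x_i$ are suitable conjugates of $x$. So its height is at most $\log k!+k(\max S)m/D$, which is bounded.
\end{proof}

\section{The Cofactor is Cyclotomic}

In this section we prove Theorem \ref{main}. We no longer assume that $P$ is normalised.

Let $P'=P(xy^a,y^q)$ be as in Lemma \ref{normal}, and put $\lambda(j,n)=aj+qn$. Split a multiple of $P'$ according to the cosets of the exponent lattice of this substitution. Each part is then a monomial times the image of a multiple of $P$. Also, if $H$ is irreducible of dimension two, then $H(xy^a,y^q)$ has no nonconstant factor in $y$ alone, apart from monomials. So Propositions \ref{rows} and \ref{short}, with Gauss's Lemma, give the following for each $\varepsilon>0$.
\begin{itemize}
\item[(a)] $P$ has a nonzero multiple of length at most $L_\varepsilon$.
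\item[(b)] If $H$ is irreducible of dimension two, and $PH$ divides every multiple of $P$ of length at most $L_\varepsilon$, then $\wid_\lambda(H)\le\varepsilon\wid_\lambda(P)$.
\end{itemize}

Suppose that Theorem \ref{main} fails. Choose $P_n\in\mathcal C(B,\eta)$ with no cyclotomic multiple of length at most $n$, and let $\lambda_n$ be the corresponding forms. Let $\Gamma$ be the ultrapower of $\Z^2$. An element $F\in\Z[\Gamma]$ is the same thing as a sequence of two-variable polynomials $F_n$ of bounded length, up to equality for most $n$.

\begin{lemma}\label{gcd}
Let $\Gamma_0\subset\Gamma$ be finitely generated, and let $F,G\in\Z[\Gamma_0]$ be coprime. Then for most $n$, every nonconstant irreducible common factor of $F_n$ and $G_n$ is cyclotomic.
\end{lemma}
\begin{proof}
Let $H_n$ be such a factor that is not cyclotomic, so that $m(H_n)>0$. For large $e_n$, the polynomial $H_n(x,x^{e_n})$ is primitive, and it has positive measure by Theorem \ref{generic}(i). It therefore has a nonzero root that is not a root of unity. If such factors exist for most $n$, we can pass to a subsequence and choose the $e_n$ so that a basis of $\Gamma_0$ specialises to a generic sequence of exponent vectors. This contradicts Theorem \ref{generic}(ii).
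\end{proof}

Let $\mathfrak p$ be the ideal of those $F\in\Z[\Gamma]$ such that $P_n\mid F_n$ for most $n$. It is prime, and it is nonzero by (a). By Lemma \ref{gcd} it contains no coprime pair. So for every sufficiently large finitely generated $\Gamma_0$, the ideal $\mathfrak p\cap\Z[\Gamma_0]$ is generated by one irreducible $F$.

This $F$ has dimension at least two, and so do its complex factors, which are conjugate. By Theorem \ref{gourin}, it can split into only boundedly many factors as $\Gamma_0$ grows. We may therefore choose $\Gamma_0$ so that $\mathfrak p=F\,\Z[\Gamma]$.

For most $n$, the polynomial $F_n$ is primitive and $F_n/P_n$ is not cyclotomic. So $F_n/P_n$ has a nonconstant irreducible factor $H_n$ that is not cyclotomic. We define a subgroup $\Gamma'\subset\Gamma$, with torsion-free quotient, according to the dimension of $H_n$ for most $n$.
\begin{itemize}
\item If $H_n$ has dimension one, let $\Gamma'$ consist of the $\gamma$ for which $\gamma_n$ is parallel to the Newton polygon of $H_n$ for most $n$.
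\item If $H_n$ has dimension two, let $\Gamma'$ consist of the $\gamma$ with $\lambda_n(\gamma_n)/\wid_{\lambda_n}(P_n)\to0$.
\end{itemize}

Let $F'\ne0$ be the part of $F$ supported on one coset of $\Gamma'$. We claim that $H_n\mid F'_n$ for most $n$. In the first case this holds because $H_n$ divides the part of $F_n$ on each line parallel to its polygon.

In the second case, $\mathfrak p=F\,\Z[\Gamma]$ shows that for each $\varepsilon$ the hypothesis of (b) holds for most $n$. Hence $\wid_{\lambda_n}(H_n)/\wid_{\lambda_n}(P_n)\to0$. Split $F_n$ into minimal subsums that vanish on a component of $H_n=0$. By Lemma \ref{abc}, each subsum comes from a single coset of $\Gamma'$, which proves the claim.

Since $P_n\mid F_n$, the support of $F$ does not lie in one coset of $\Gamma'$. So $F\nmid F'$, and $F$ and $F'$ are coprime. Lemma \ref{gcd} now makes $H_n$ cyclotomic for most $n$. This contradiction proves Theorem \ref{main}.

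\section{Polynomials in More Variables}

In this section we prove Theorem \ref{many}. By Lemma \ref{normal}, we may assume that $P(\mathbf x,y)$ has width $A$ in $y$ and an edge factor $\varphi(y)$ of degree at least $\eta A/2$.

The factors of $P(x_1^e,\dots,x_n^e,y)$ over $\overline\Q$ are permuted transitively by Galois conjugation together with multiplication of the $x_i$ by roots of unity. They therefore all have positive degree in $y$, and there are at most $A$ of them. Moreover, in each of them the part corresponding to the given edge vanishes at a root of $\varphi$. Choose $e$ to maximise their number. Each factor then satisfies the hypothesis of Theorem \ref{generic}(iii).

The forms $\mathbf a$ in the exponents of $\mathbf x$ that are minimised on the Newton polytope exactly along the given edge fill an open cone. Let $\mathbf a$ run through a generic sequence in that cone. Eventually, by Theorem \ref{generic}(iii),
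\[P(x^{e\mathbf a},y)=c(x)\,Q_1(x,y)\cdots Q_s(x,y),\]
where each $Q_i$ is irreducible of dimension two and has its lowest coefficient in $x$ divisible by $\varphi$. Hence $s\le2/\eta$.

The coefficients of $P$ as a polynomial in $y$ have no common factor. So $c$ is eventually cyclotomic, by Theorem \ref{generic}(ii) applied to two coprime linear combinations of them. By Theorem \ref{generic}(i), eventually each $Q_i$ lies in $\mathcal C(B+1,\eta/2)$.

Theorem \ref{main} now gives $m(P(x^{e\mathbf a},y))\in\mathcal L_k$, where $k=\lceil L(B+1,\eta/2)^{2/\eta}\rceil$. These measures tend to $m(P)$, and $\mathcal L_k$ is closed by Theorem \ref{DS}. So $m(P)\in\mathcal L_k$, as required.

\end{document}
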